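\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\MLD}{\operatorname{MLD}}
\newcommand{\MLE}{\operatorname{MLE}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dashto}{\dashrightarrow}

\title[Legendre duality for Gaussian models with rational MLE]
{Legendre duality for Gaussian models with rational maximum likelihood estimator}
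\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Am\'endola, Gustafsson, Kohn, Marigliano, and Seigal proved that projective
varieties of Gaussian maximum likelihood degree one correspond bijectively to
solutions of the homaloidal partial differential equation (PDE).
We give a simpler proof.
The two directions of the correspondence turn out to be one statement, read with
parameters and data exchanged: a Legendre transform for functions on cones is an
involution. We prove that statement by differentiating a constant function.
The proof also gives an explicit set of data on which the likelihood has at most
one critical point.
\end{abstract}

\maketitle

{\footnotesize\textbf{Keywords:} maximum likelihood degree, homaloidal PDE,
Legendre transform}

\section{Introduction}

For general data, the likelihood equations of an algebraic statistical model have
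a fixed number of complex solutions, called the \emph{maximum likelihood degree}
(ML degree) \cite{CHKS06,SU10}. When this number is one, the \emph{maximum
likelihood estimator} (MLE) is given by a rational formula. The discrete models
with this property are classified in \cite{Huh14,DMS21}. For Gaussian models,
Am\'endola, Gustafsson, Kohn, Marigliano, and Seigal matched the varieties of ML
degree one with the solutions of a single scalar equation, which they named the
\emph{homaloidal PDE} \cite[Theorem~3.5]{AGKMS}.

The only proof of this theorem that we know of is the original one. It passes
through a second, vector-valued PDE \cite[Theorem~3.1]{AGKMS} and treats the two
directions separately. One direction shows in turn that the MLE is rational,
dominant, and homogeneous, and then computes with its Jacobian. The other
direction computes with the Jacobian again to produce a critical point, and then
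uses a further proposition to exclude other critical points.

This note replaces both arguments by one short statement,
Proposition~\ref{prop:duality}, which is symmetric in parameters and data. Applied
to the model, it gives one direction of the theorem. Applied to the space of data,
it gives the other. We never differentiate the MLE, we need no separate proof that
it is dominant or homogeneous, and the vector-valued PDE becomes a corollary. The
background is the same as in \cite{AGKMS}: a dimension count for the variety of
critical pairs, Euler's identity, and two textbook facts recalled in
Section~\ref{sec:legendre}. No result of \cite{AGKMS} is assumed.

{\bf Other related work.}
Etingof, Kazhdan, and Polishchuk defined the \emph{multiplicative Legendre
transform} of a homogeneous function on a vector space whose logarithm has
nondegenerate Hessian. They showed that it is an involution, and that it is
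rational exactly when the function is homaloidal \cite[Section~3.3]{EKP02}; see
also \cite[Section~2]{Dol00}. This amounts to the case of linear models. We use
their transform, but allow functions on arbitrary cones and drop the condition on
the Hessian. The idea of handling degenerate Legendre transforms through a
manifold of pairs is classical, see e.g.\ \cite{Eke77}.

Our proof of Proposition~\ref{prop:duality} follows the pattern of the standard
proof of projective biduality, where one inclusion between two irreducible
varieties of equal dimension forces equality \cite[Chapter~1]{GKZ94},
\cite[Section~1.2]{Tev01}. The same comparison of dimensions underlies
\cite[Proposition~2.12]{AGKMS}, and our differentiation step is a form of the
envelope theorem. For polynomials, Lemma~\ref{lem:pairs}(a) and the ``only if''
part of Lemma~\ref{lem:pairs}(b) appear in \cite{DRGS22,AGKMS}; for homogeneous
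rational functions, see \cite{Gus25}. Dual varieties are used to study Gaussian ML
degrees in \cite{DRGS22,Gus25}.

\medskip

Here is the idea of the proof. Up to constants, a centered Gaussian with
concentration matrix $K$ has log-likelihood $\log\det K-\tr(KS)$, where $S$ is the
sample covariance matrix. As in \cite{DRGS22,AGKMS}, we replace $K$ by a point $p$
of a cone, the determinant by a homogeneous polynomial $F$, and $S$ by a linear
form $\bu$. Given a function $\Phi$ of the data, consider
\[
H(p,\bu)=\log F(p)-\log\Phi(\bu)-\bu(p).
\]
This function is stationary in $p$ when the likelihood equations hold. It is
stationary in $\bu$ when $p=-\nabla_\bu\log\Phi$. Each direction of the theorem
starts from a family of pairs $(p,\bu)$ on which $H$ is constant and one of these
two conditions holds. The chain rule gives the other condition.

We make this precise in Section~\ref{sec:legendre} and deduce the correspondence
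(Theorem~\ref{thm:main}) in Section~\ref{sec:pde}.

\section{A Legendre transform for functions on cones}
\label{sec:legendre}

Throughout, $\Lcal$ is a $\CC$-vector space of finite dimension $n$, identified
with its double dual. Varieties are irreducible, as in \cite[Remark~2.3]{AGKMS}. A
\emph{cone} is a closed subvariety of a vector space that is stable under scaling.
We write $\nabla_p h$ for the differential of a function $h$ at a smooth point $p$
of a variety $C$. It is a linear form on $T_pC$. Logarithms are taken locally, and
the branch does not affect their differentials.

We use two standard facts about a dominant morphism $\varphi:Y\to Z$ of complex
varieties.
\begin{enumerate}
\item[(F1)] For general $y\in Y$, the differential $T_yY\to T_{\varphi(y)}Z$ is
surjective \cite[Proposition~III.10.4 and Lemma~III.10.5]{Hart77}.
\item[(F2)] If the general fiber of $\varphi$ is a single point, then $\varphi$ is
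birational \cite[Proposition~7.16]{Harr92}.
\end{enumerate}

\begin{definition}\label{def:pairs}
Let $f$ be a nonzero rational function on a cone $C\subseteq\Lcal$. Let $C^\circ$
be the set of smooth points of $C$ at which $f$ is regular and nonzero. For
$\bu\in\Lcal^*$, the \emph{log-likelihood} on $C^\circ$ is
$\ell_{f,\bu}(p)\coloneqq\log f(p)-\bu(p)$. The set of \emph{critical pairs} is
\[
\Lambda(C,f)\coloneqq
\{(p,\bu)\in C^\circ\times\Lcal^*\mid\nabla_p\ell_{f,\bu}=0\text{ on }T_pC\}.
\]
\end{definition}

\begin{lemma}\label{lem:pairs}
Let $f$ be a nonzero rational function on a cone $C\subseteq\Lcal$.
\begin{enumerate}
\item[(a)] The set $\Lambda(C,f)$ is a smooth irreducible variety of dimension
$n$. It is closed in $C^\circ\times\Lcal^*$ and projects onto $C^\circ$.
\item[(b)] The function $f$ is homogeneous if and only if $\bu(p)$ is constant on
$\Lambda(C,f)$.
\end{enumerate}
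\end{lemma}

\begin{proof}
Restriction of linear forms to tangent spaces is a surjection of vector bundles
$C^\circ\times\Lcal^*\to T^*C^\circ$, and $\Lambda(C,f)$ is the preimage of the
section $\nabla\log f$. Hence it is closed, and it is a bundle of affine spaces of
dimension $n-\dim C$ over $C^\circ$. This gives (a).

Since $C$ is a cone, we have $p\in T_pC$. Thus $\bu(p)=(\nabla_p\log f)(p)$ on
$\Lambda(C,f)$, and (b) is Euler's criterion for homogeneity. Explicitly,
$(\nabla_{tp}\log f)(tp)=t\frac{\partial}{\partial t}\log f(tp)$ is a constant $d$
if and only if $f(tp)=t^df(p)$, and then $d$ is an integer because $f$ is rational.
\end{proof}

Everything in this section applies equally with $\Lcal$ and $\Lcal^*$ exchanged.
For a function $g$ on a cone $D\subseteq\Lcal^*$, the points $p\in\Lcal$ play the
role of data, and $\ell_{g,p}(\bu)=\log g(\bu)-\bu(p)$. We keep the order
$(p,\bu)$, so that $\Lambda(C,f)$ and $\Lambda(D,g)$ both lie in
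$\Lcal\times\Lcal^*$.

\begin{definition}\label{def:transform}
Let $f$ and $g$ be nonzero rational functions on cones $C\subseteq\Lcal$ and
$D\subseteq\Lcal^*$. We call $(D,g)$ the \emph{Legendre transform} of $(C,f)$ if
the image of $\Lambda(C,f)$ in $\Lcal^*$ is a dense subset of $D$ and
\[
f(p)\,g(\bu)=1\quad\text{for general }(p,\bu)\in\Lambda(C,f).
\]
\end{definition}

The transform need not exist, because $g$ is required to be rational. The next
proposition says that it is an involution whenever it exists and $f$ is
homogeneous.

\begin{proposition}\label{prop:duality}
Let $(D,g)$ be the Legendre transform of $(C,f)$, with $f$ homogeneous. Then
\[
\overline{\Lambda(C,f)}=\overline{\Lambda(D,g)}.
\]
Moreover, $g$ is homogeneous and $(C,f)$ is the Legendre transform of $(D,g)$.
\end{proposition}

\begin{proof}
Let $(p,\bu)$ be a general point of $\Lambda\coloneqq\Lambda(C,f)$, so that
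$\bu\in D^\circ$. Near this point, consider the function on
$C^\circ\times D^\circ$ given by
\[
H(p,\bu)\coloneqq\log f(p)+\log g(\bu)-\bu(p).
\]
It is constant along $\Lambda$, by Definition~\ref{def:transform} and
Lemma~\ref{lem:pairs}(b). Hence
\[
(\nabla_p\ell_{f,\bu})(\dot p)+(\nabla_\bu\ell_{g,p})(\dot\bu)=0
\quad\text{for all }(\dot p,\dot\bu)\in T_{(p,\bu)}\Lambda.
\]
The first summand is zero because $(p,\bu)$ is a critical pair. By (F1), the
vector $\dot\bu$ ranges over all of $T_\bu D$. Thus $(p,\bu)\in\Lambda(D,g)$. This
shows $\overline{\Lambda}\subseteq\overline{\Lambda(D,g)}$, and equality holds
since both sides are irreducible of dimension $n$.

On this common closure, $\bu(p)$ is constant, $f(p)g(\bu)=1$ at a general point,
and the image in $\Lcal$ is a dense subset of $C$. The remaining claims follow, by
Lemma~\ref{lem:pairs}(b) and Definition~\ref{def:transform}.
\end{proof}

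\section{ML degree one and the homaloidal PDE}
\label{sec:pde}

Fix a homogeneous polynomial $F$ on $\Lcal$. For a projective variety
$X\subseteq\PP(\Lcal)$, let $C_X\subseteq\Lcal$ be its affine cone. We count
$\{0\}$ as the cone over the empty variety, which matters only when $F$ is
constant. The following notions are those of \cite{AGKMS}.

\begin{definition}
The \emph{ML degree} $\MLD_F(X)$ counts the critical points of $\ell_{F,\bu}$ on
the smooth locus of $C_X\setminus V(F)$, for general $\bu\in\Lcal^*$. If it equals
one, then $\MLE_X(\bu)$ denotes the critical point. A \emph{solution to the
homaloidal PDE} is a nonzero homogeneous rational function $\Phi$ on $\Lcal^*$
such that
\[
\Phi=F\circ(-\nabla\log\Phi).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~3.5]{AGKMS}}]\label{thm:main}
The assignments
\[
X\mapsto\Phi\coloneqq F\circ\MLE_X
\qquad\text{and}\qquad
\Phi\mapsto X\coloneqq\PP\big(\overline{\Im(-\nabla\log\Phi)}\big)
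\]
are mutually inverse bijections between the projective varieties
$X\subseteq\PP(\Lcal)$ with $\MLD_F(X)=1$ and the solutions to the homaloidal PDE.
If $X$ and $\Phi$ correspond to each other, then $\MLE_X=-\nabla\log\Phi$.
\end{theorem}

\begin{proof}
For any nonzero rational function $\Phi$ on $\Lcal^*$, write
$\Psi\coloneqq-\nabla\log\Phi$, and let $U$ be the open set where $\Phi$ is
regular and nonzero. By Definition~\ref{def:pairs},
\[
\Lambda(\Lcal^*,1/\Phi)=\{(\Psi(\bu),\bu)\mid\bu\in U\}
\]
is the graph of $\Psi$. So, for a cone $C\subseteq\Lcal$,
\begin{equation}\label{eq:dictionary}
\begin{gathered}
(C,F)\text{ is the Legendre transform of }(\Lcal^*,1/\Phi)\\
\iff\quad C=\overline{\Im\Psi}\ \text{ and }\ F\circ\Psi=\Phi.
\end{gathered}
\end{equation}

Suppose that $\MLD_F(X)=1$. Then $F$ is nonzero on $C_X$, and the projection
$\Lambda(C_X,F)\to\Lcal^*$ is birational by (F2). Hence
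$\Phi\coloneqq F\circ\MLE_X$ is a nonzero rational function, and
$(\Lcal^*,1/\Phi)$ is the Legendre transform of $(C_X,F)$. By
Proposition~\ref{prop:duality} and \eqref{eq:dictionary}, the function $\Phi$ is
homogeneous, $F\circ\Psi=\Phi$, and $C_X=\overline{\Im\Psi}$. That is, $\Phi$ is a
solution and the second assignment returns $X$.

Conversely, suppose that $\Phi$ is a solution. Then $\Psi$ is homogeneous of
degree $-1$, so $\overline{\Im\Psi}$ is a cone $C_X$. By \eqref{eq:dictionary}, we
may apply Proposition~\ref{prop:duality} to $(\Lcal^*,1/\Phi)$. It shows that
$\Lambda(C_X,F)$ and the graph of $\Psi$ have the same closure. These sets are
closed in $C_X^\circ\times\Lcal^*$ and in $\Lcal\times U$, respectively, so they
agree inside $C_X^\circ\times U$. In other words,
\begin{equation}\label{eq:critical}
\{\text{critical points of }\ell_{F,\bu}\text{ on }C_X^\circ\}
=\{\Psi(\bu)\}\cap C_X^\circ\quad\text{for all }\bu\in U.
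\end{equation}
The image of $\Psi$ is dense in $C_X$, so $\Psi(\bu)\in C_X^\circ$ for general
$\bu$. Hence $\MLD_F(X)=1$ and $\MLE_X=\Psi$. The first assignment returns
$F\circ\Psi=\Phi$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:critical} makes the word ``general'' explicit. If $\Phi$ is
regular and nonzero at $\bu$, then $\ell_{F,\bu}$ has no critical point other than
$\Psi(\bu)$. Since $F(\Psi(\bu))=\Phi(\bu)\neq0$, this point is critical exactly
when it is a smooth point of $C_X$.
\end{remark}

We now recover the vector-valued PDE on which the original proof was built.

\begin{corollary}[{\cite[Theorem~3.1]{AGKMS}}]
A projective variety $X\subseteq\PP(\Lcal)$ has $\MLD_F(X)=1$ exactly when some
dominant rational map $\Psi:\Lcal^*\dashto C_X$ is homogeneous of degree $-1$ and
satisfies $\nabla\log(F\circ\Psi)=-\Psi$. Any such map equals $\MLE_X$.
\end{corollary}

\begin{proof}
If $\MLD_F(X)=1$, then $\MLE_X$ has these properties by Theorem~\ref{thm:main}.
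Conversely, given such a map, $\Phi\coloneqq F\circ\Psi$ is homogeneous and
$-\nabla\log\Phi=\Psi$. So $\Phi$ is a solution to the homaloidal PDE. Its variety
is $X$ because $\Psi$ is dominant, and Theorem~\ref{thm:main} applies.
\end{proof}

We close with an instance of \cite[Example~7.1]{AGKMS} in which both sides of
Proposition~\ref{prop:duality} can be computed by hand.

\begin{example}
Let $X=V(xz-y^2)\subseteq\PP^2$ and $F=x$. The points of $C_X^\circ$ are
$p=x\cdot(1,s,s^2)$ with $x\neq0$, and
\[
\ell_{F,\bu}(p)=\log x-x\,(u_0+u_1s+u_2s^2).
\]
For general $\bu$, the only critical point has $s=-u_1/(2u_2)$ and $x=1/g(\bu)$,
where $g(\bu)\coloneqq u_0-u_1^2/(4u_2)$. Thus $(\Lcal^*,g)$ is the Legendre
transform of $(C_X,F)$, and $\Phi=1/g$. The critical pairs of $(\Lcal^*,g)$ are
given by
\[
p=\nabla_\bu\log g
=\frac{1}{g(\bu)}\Big(1,\,-\frac{u_1}{2u_2},\,\frac{u_1^2}{4u_2^2}\Big),
\]
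which is the same point. These points fill only a surface in $\CC^3$, so the
Hessian of $\log g$ is degenerate. The same happens for every
$X\neq\PP(\Lcal)$ of ML degree one. This is why Definition~\ref{def:transform}
must allow cones.
\end{example}

\end{document}
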